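\documentclass[a4paper,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Range of quantum entanglement in three-flavor neutral-current neutrino oscillation in matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The neutrino and antineutrino from a $Z^0$ decay are maximally entangled in flavor. In the existing two-flavor Gaussian treatment, this entanglement fades beyond a coherence length, and matter can only postpone the loss. We determine its fate at large distances for three flavors and wave packets of any shape, without expanding in the packet width. In uniform matter of any nonzero density the pair becomes exactly separable beyond a finite distance, which does not happen in vacuum. If the pair leaves a body of finite size, entanglement can survive to infinite distance. This requires one of seven ratios of the two baselines, and the supremum of the limiting negativity is exactly one third of its initial value. A single thin layer already preserves $22\%$. Finally, for any sufficiently distant detectors, a fixed number of layers placed along the path brings both the negativity and the $l_1$-norm as close as desired to their maxima.
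\end{abstract}

\maketitle

\section{Introduction}

Entanglement and coherence are basic resources of quantum information theory, and neutrinos carry them over macroscopic distances. Oscillation data have been used to test the Leggett-Garg inequality \cite{LG} and to evaluate the $l_1$-norm of coherence \cite{song}. The entanglement among the flavor modes of a single neutrino has been followed in the wave packet approach \cite{blasone,BPR}, recently with matter effects \cite{KJY}. In this approach the propagation eigenstates have different group velocities, and their interference is damped once the packets separate.

Neutral-current (NC) processes provide entanglement between two distinct particles. The $Z^0$ couples equally to all flavors, so its decay produces the state
\begin{equation}\label{source}
\ket{\nu_Z}=\frac1{\sqrt3}\sum_{\alpha=e,\mu,\tau}\ket{\nu_\alpha}\ket{\bar\nu_\alpha}
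=\frac1{\sqrt3}\sum_{i=1}^3\ket{\nu_i}\ket{\bar\nu_i}.
\end{equation}
Each particle alone is maximally mixed, but their joint detection shows oscillations \cite{SZ,EA15}. Ettefaghi and Askaripour Ravari \cite{EA} studied this pair in uniform matter, for two flavors and narrow Gaussian packets. For detectors at distances $L$ and $\bar L$ they obtained the concurrence $\exp[-(L+\bar L)^2/2L_{\rm coh}^2]$. They concluded that matter increases $L_{\rm coh}$ and lowers the $l_1$-norm.

Related effects are known for other two-level systems. For a single neutrino, density jumps let separated packets catch up with one another \cite{KS}, and periodic profiles enhance the coherence length near special energies \cite{PS}. The closest analogue of our problem is a polarization-entangled photon pair in birefringent fibers. Working to first order in the dispersion, Antonelli, Shtaif and Brodsky \cite{ASB,SAB} found both a sudden death of entanglement and its survival when the delays in the two fibers match. Those results concern two qubits and phases linear in the energy. The neutrino pair consists of two qutrits, and in matter both its phases and its eigenstates depend nonlinearly on the energy.

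In this paper we treat three flavors and an arbitrary wave packet, keeping the full energy dependence. We measure entanglement by the negativity $\N$, which equals $1$ for the state (\ref{source}), and prove the following.
\begin{enumerate}
\item[(A)] In uniform matter the pair is separable once both baselines exceed a finite length. In vacuum there is no such length.
\item[(B)] At any sufficiently large distance, layered matter can deliver the pair arbitrarily close to any chosen maximally entangled state. The column density needed does not grow with the distance.
\item[(C)] After a body of finite size, entanglement can survive infinitely long vacuum baselines. This is possible for exactly seven baseline ratios. At each of them the supremum of the limiting negativity over all bodies is $1/3$, whatever the wave packet.
\end{enumerate}
The proof of (B) uses ideas from quantum control. They are adiabatic permutations of levels \cite{LSR,LBS}, refocusing by repeated pulses \cite{conolly,VKL,BCR}, and polynomial approximation by Lie brackets \cite{KL}. Among these works, Ref.~\cite{LBS} also has several levels and a single scalar control, and it obtains a robust inversion of populations. For entanglement the relative phases must be controlled as well.

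In Sec.~\ref{sec2} we derive the state of the pair and the oscillation probability for an arbitrary density profile. In Sec.~\ref{sec3} we derive (A), (B) and (C), and the last section gives our conclusions. Appendix~\ref{appA} completes the proof of (B). Appendix~\ref{appB} contains the two-flavor formulas needed for a direct comparison with Ref.~\cite{EA}.

\section{Three-flavor NC neutrino oscillation in matter}\label{sec2}

We label the masses in increasing order, which covers both mass orderings, and define
\begin{equation}
M={\rm diag}(m_1^2,m_2^2,m_3^2),\qquad a=m_2^2-m_1^2>0,\qquad b=m_3^2-m_2^2>0,\qquad u_i=|U_{ei}|^2 ,
\end{equation}
where $U$ is the mixing matrix. We use only two properties of the measured parameters \cite{nufit}. All $u_i$ are nonzero, and one of $a,b$ is more than twice the other (the actual factor is about $30$). The phases of the mass states can be chosen so that $U_{ei}=\sqrt{u_i}$. The electron flavor is then the real vector $\ket e=\sum_i\sqrt{u_i}\ket i$ for both particles. With $\Pi=\ket e\bra e$, the ultrarelativistic Hamiltonians \cite{wolf,MS} are
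\begin{equation}\label{H}
H=sM+V(x)\Pi,\qquad \bar H=sM-\bar V(\bar x)\Pi,\qquad s=\frac1{2E}.
\end{equation}
Here $V,\bar V\ge0$ are the values of $\sqrt2G_FN_e$ along the two paths. Both matrices are real and symmetric.

Let $S$ and $\bar S$ be the evolution matrices from the source to the two detectors. At fixed energy, the state (\ref{source}) evolves into
\begin{equation}\label{W}
\ket W=\frac1{\sqrt3}\sum_{i,j}W_{ij}\ket{ij},\qquad W=S\bar S^T,\qquad \ket{ij}=\ket{\nu_i}\ket{\bar\nu_j}.
\end{equation}
Since $\bar H$ is symmetric, transposition only reverses the order of the factors in $\bar S$. Hence $W$ is the evolution matrix along a single \emph{unfolded path} of length $\ell=L+\bar L$. This path runs from the antineutrino detector to the source in the potential $-\bar V$, and then to the neutrino detector in the potential $V$.

As in Ref.~\cite{EA}, we take the boson at rest, so that the two particles have the same energy. Let $f(E)$ be the amplitude of that energy, including any flavor-blind detector response. The amplitude for arrival at the times $t$ and $\bar t$ is $\int dE\,f(E)e^{-iE(t+\bar t-\ell)}\ket W$. We integrate the corresponding projector over the unmeasured time $t+\bar t$. By Parseval's identity the normalized result is
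\begin{equation}\label{rho}
\rho=\E\big[\ket W\bra W\big],\qquad \E[F]=\int_0^\infty ds\,w(s)F(s),
\end{equation}
where $w(s)\,ds\propto|f(E)|^2|dE|$. This is the usual equivalence between packet separation and energy averaging \cite{KNW}. From now on $w$ is an \emph{arbitrary} probability density, so the natural line shape of the $Z^0$ is included. The probability of detecting $\nu_\alpha$ together with $\bar\nu_\beta$ is
\begin{equation}
P_{\alpha\beta}=\frac13\,\E\big[|(UWU^\dagger)_{\alpha\beta}|^2\big].
\end{equation}

We will need two properties of the matrices $sM+v\Pi$ with real $v$ and $s\neq0$.

First, no eigenvector is orthogonal to $\ket e$. Such a vector would be an eigenvector of $M$, whereas $\langle e|i\rangle\ne0$ for all $i$. It follows that \emph{the spectrum is simple}, because a degenerate eigenspace would contain a vector orthogonal to $\ket e$.

Second, let $\kappa_1\le\kappa_2$ and $\ket{k_1},\ket{k_2}$ be the eigenvalues and eigenvectors of the compression of $M$ to the plane orthogonal to $\ket e$. Then $\kappa_1<\kappa_2$. Otherwise a vector orthogonal to both $\ket e$ and $M\ket e$ would be an eigenvector of $M$.

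Now let $V$ and $\bar V$ be constant, with $V+\bar V>0$. Denote the eigenvalues of $H$ and $\bar H$, in increasing order, by $\lambda_i$ and $\bar\lambda_j$, and their real eigenvectors by $\ket{\phi_i}$ and $\ket{\bar\phi_j}$. Equation (\ref{W}) becomes
\begin{equation}\label{uniform}
\ket W=\frac1{\sqrt3}\sum_{i,j}O_{ij}\,e^{-i(\lambda_iL+\bar\lambda_j\bar L)}\ket{\phi_i}\ket{\bar\phi_j},
\qquad O_{ij}=\langle\phi_i|\bar\phi_j\rangle .
\end{equation}
The matrix elements of $H-\bar H=(V+\bar V)\Pi$ give
\begin{equation}\label{overlap}
(\lambda_i-\bar\lambda_j)\,O_{ij}=(V+\bar V)\langle\phi_i|e\rangle\langle e|\bar\phi_j\rangle\neq0 .
\end{equation}
Thus all nine pairs of matter eigenstates are populated.

At this point we depart from Ref.~\cite{EA}, whose amplitude amounts to setting $O_{ij}=\delta_{ij}$. That choice is appropriate for a pair born in vacuum which enters the medium adiabatically. For a source inside the medium it gives $P_{e\mu}=\frac12\sin^2(\theta^m-\bar\theta^m)$ at zero distance, where $\theta^m$ and $\bar\theta^m$ are the two-flavor mixing angles in matter. The NC vertex requires this probability to vanish.

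\section{Quantum correlations at large baselines}\label{sec3}

The negativity $\N(\rho)$ is the sum of the moduli of the negative eigenvalues of the partial transpose $\rho^\Gamma$ \cite{VW}. It is continuous and vanishes on separable states, and for two qutrits its maximum is $1$. The $l_1$-norm $c(\rho)$ is the sum of the moduli of the off-diagonal elements of $\rho$ in the flavor basis \cite{BCP}. In nine dimensions its maximum is $8$.

In vacuum $W=e^{-isM\ell}$. The negative eigenvalues of $\rho^\Gamma$ come from the three blocks spanned by $\ket{ik}$ and $\ket{ki}$, which have zero diagonal. Therefore
\begin{equation}\label{vac}
\N_{\rm vac}=\frac13\Big(|\chi(a\ell)|+|\chi(b\ell)|+|\chi((a+b)\ell)|\Big),\qquad \chi(y)=\E[e^{-isy}].
\end{equation}
This tends to zero by the Riemann-Lebesgue lemma. However, $\chi$ is the boundary value of a nonzero bounded analytic function in the lower half-plane, so its real zeros form a set of measure zero. In vacuum the pair is thus entangled at almost every distance.

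\medskip
\emph{Uniform matter.} By Eq.~(\ref{uniform}), the interference term between the components $(i,j)$ and $(k,l)$ carries the phase $gL+\bar g\bar L$, where $g=\lambda_i-\lambda_k$ and $\bar g=\bar\lambda_j-\bar\lambda_l$. Such a term could survive the average (\ref{rho}) if the energy dependences of the two contributions cancelled for some ratio $\bar L/L$. We exclude this by continuing the eigenvalues to negative $s$.

By Rellich's theorem, the eigenvalues of a Hermitian matrix depending analytically on a real parameter can be labeled so that each is analytic \cite{kato}. We therefore extend $\lambda_i(s)$ and $\bar\lambda_j(s)$ analytically from $s>0$ to the whole real line. Since the spectrum is simple for $s\ne0$, branches can cross only at $s=0$.

Let $V>0$. Near $s=0$ we have $\lambda_3\simeq V$ and $\lambda_{1,2}=s\kappa_{1,2}+O(s^2)$. The two lower branches cross, so $\lambda_2<\lambda_1<\lambda_3$ for all $s<0$. For $\bar V>0$ the isolated branch is $\bar\lambda_1\simeq-\bar V$. The two upper branches cross, so $\bar\lambda_1<\bar\lambda_3<\bar\lambda_2$ for all $s<0$. The ordered eigenvalues differ from those of $sM$ by at most $V$ or $\bar V$. Hence $\lambda_i/s$ and $\bar\lambda_i/s$ tend to $m_i^2$ as $s\to+\infty$, while
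\begin{equation}
\frac{(\lambda_1,\lambda_2,\lambda_3)}s\to(m_2^2,m_3^2,m_1^2),\qquad
\frac{(\bar\lambda_1,\bar\lambda_2,\bar\lambda_3)}s\to(m_3^2,m_1^2,m_2^2)\qquad (s\to-\infty).
\end{equation}
For a difference $g$ of two distinct branches, put $g_\pm=\lim_{s\to\pm\infty}g(s)/s$. Then $g_+\ne0$, and the ratio $g_-/g_+$ takes the following values:
\begin{equation}\label{table}
\begin{array}{l|ccc}
\text{pair of branches}&(2,1)&(3,2)&(3,1)\\ \hline
\nu\text{ in matter}& b/a&\ -(a+b)/b\ &\ -a/(a+b)\\
\bar\nu\text{ in matter}&\ -(a+b)/a\ &a/b&\ -b/(a+b)\\
\nu\text{ or }\bar\nu\text{ in vacuum}&1&1&1
\end{array}
\end{equation}
Each of the first two rows has one entry in each of the intervals $(-\infty,-1)$, $(-1,0)$ and $(0,\infty)$. Two entries in the same interval agree only if $a=b$, and an entry of these rows equals $1$ only if $a=b$. Thus no two rows share a value.

Suppose that $i\ne k$, $j\ne l$, and that $\tau g+(1-\tau)\bar g$ is constant on an interval for some $\tau\in[0,1]$. By analyticity it is constant on the whole line, so $\tau g_\pm+(1-\tau)\bar g_\pm=0$. This forces $0<\tau<1$ and $g_-/g_+=\bar g_-/\bar g_+$, contrary to (\ref{table}). Every such combination is therefore a nonconstant analytic function, and its critical points are isolated.

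Each interference term in $\rho$ has the form $\int ds\,F(s)e^{-i(gL+\bar g\bar L)}$, with $F$ integrable and independent of the baselines. Take any sequence with $\min(L,\bar L)\to\infty$, and pass to a subsequence on which $L/\ell$ converges to some $\tau$. Up to an arbitrarily small error in $L^1$, we can replace $F$ by a smooth function whose compact support avoids the critical points of $\tau g+(1-\tau)\bar g$. On this support, the first derivative of $(gL+\bar g\bar L)/\ell$ is eventually bounded away from zero and the second derivative is bounded. One integration by parts shows that the integral is $O(1/\ell)$. If $i=k$ or $j=l$, the phase is $\bar g\bar L$ or $gL$, and the same argument applies with $\bar L$ or $L$ as the large parameter. All interference terms therefore vanish as $\min(L,\bar L)\to\infty$, and
\begin{equation}\label{rhoinf}
\rho\to\rho_\infty=\frac13\,\E\Big[\sum_{i,j}O_{ij}^2\,\ket{\phi_i}\bra{\phi_i}\otimes\ket{\bar\phi_j}\bra{\bar\phi_j}\Big].
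\end{equation}

A state that converges to an interior point of the separable set becomes separable at a finite stage \cite{cunha}. To see that $\rho_\infty$ is such a point, put $p=\frac13\E[\min_{i,j}O_{ij}^2]$, which is positive by Eq.~(\ref{overlap}), and write
\begin{equation}\label{split}
\rho=(\rho_\infty-pI)+p\Big(I+\frac{\rho-\rho_\infty}{p}\Big).
\end{equation}
The first term is a nonnegative combination of product projectors, because the nine projectors in Eq.~(\ref{rhoinf}) sum to $I$ at each energy. For the second term we use the theorem of Gurvits and Barnum \cite{GB}: on a bipartite space, $I+\Delta$ is separable whenever $\Delta$ is Hermitian with Hilbert-Schmidt norm $\|\Delta\|_2\le1$. Thus $\rho$ is separable as soon as $\|\rho-\rho_\infty\|_2\le p$. We have proved the following.

\medskip\noindent
\textbf{(A)} \emph{For any wave packet and any constant $V,\bar V\ge0$, not both zero, there is a finite $L_*$ such that $\rho$ is separable for all $L,\bar L\ge L_*$.}
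\medskip

In particular, matching the group delays at one energy cannot preserve entanglement indefinitely in uniform matter. The criterion becomes explicit in the approximation of Ref.~\cite{EA}, where the eigenvectors are frozen, the phases are linear in $E$, and the spectrum is a Gaussian of variance $\sigma_E^2$. Let $t_{\min}$ be the smallest of the delays $|\partial_E(gL+\bar g\bar L)|$ over $(i,j)\ne(k,l)$. Since $\sum O_{ij}^2=3$, we have $\|\rho-\rho_\infty\|_2\le e^{-\sigma_E^2t_{\min}^2/2}$. In this approximation the pair is separable when $\sigma_Et_{\min}\ge\sqrt{2\ln(1/p)}$.

\medskip
\emph{Layered matter.} Fix a compact interval $B\subset(0,\infty)$. The approximations below are in operator norm and uniform for $s\in B$. By a \emph{sequence} we mean a finite product of the matrices
\begin{equation}
D(d)=e^{-isMd}\quad(d\ge0),\qquad K(\vartheta)=e^{-i\vartheta\Pi}\quad(\vartheta\in\mathbb R).
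\end{equation}
Its length is the sum of the $d$'s. By the Trotter formula, the evolution in any piecewise continuous potential of either sign is a limit of sequences.

Conversely, a sequence of length $\ell>0$ can be approximated with nonnegative densities for every splitting $\ell=L+\bar L$. We lay it along the unfolded path and replace each $K(\vartheta)$ by a thin layer. Since $K$ has period $2\pi$, we choose $\int V dx\equiv\vartheta$ on the neutrino side, or $\int\bar V d\bar x\equiv-\vartheta$ on the antineutrino side, with the integral in $[0,2\pi)$. The error vanishes with the thickness of the layers.

Consider now the Hamiltonian $sM+v\Pi$, where $v$ falls linearly from $0$ to $-v_0$, jumps to $v_0$, and falls linearly to $0$. By degenerate perturbation theory in $s/v_0$, the ordered eigenvectors tend to $(e,k_1,k_2)$ at $v=-v_0$ and to $(k_1,k_2,e)$ at $v=v_0$ as $v_0\to\infty$. For fixed $v_0$ the spectrum is simple on the compact set $B\times[-v_0,v_0]$, so the gaps are bounded below. The adiabatic theorem \cite{kato50} then shows that a ramp of length $\ell_r$ transports each eigenvector, up to a phase, with a uniform error $O(1/\ell_r)$. Taking first $v_0$ and then $\ell_r$ large, we obtain
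\begin{equation}
\ket1\to\ket e\to\ket3,\qquad \ket2\to\ket{k_1}\to\ket1,\qquad \ket3\to\ket{k_2}\to\ket2 .
\end{equation}
For every $\eta>0$ there is therefore a sequence $A$ within $\eta$ of $Q\Lambda(s)$, where $Q$ is this cyclic permutation and $\Lambda(s)$ is a diagonal unitary matrix.

We do not need to know $\Lambda(s)$. Every diagonal matrix $\Lambda'$ satisfies $(Q\Lambda')^3=(\det\Lambda')I$, because each state visits each level once. With $\Lambda'=\Lambda D(d)$ this gives the echo
\begin{equation}\label{echo}
\big\|[AD(d)]^3-e^{i\gamma(s,d)}I\big\|\le3\eta\qquad\text{for all }d\ge0,
\end{equation}
where $\gamma$ is real. The error does not depend on $d$, and the phase $\gamma$ drops out of $\rho$.

In Appendix~\ref{appA} we deduce from Eq.~(\ref{echo}) that every energy-independent unitary matrix $W_0$ is within $\eta$ of some sequence $Y$, up to an overall phase. The sequence $Y[AD(d)]^3$ is then within $4\eta$ of $W_0$ up to a phase. As $d$ varies, its length takes every value above some $\ell_0$, while the number of layers stays fixed. We realize it with a further error $\eta$, and we choose $B$ at the outset so that its complement has probability at most $\eta$. The energies in $B$ contribute at most $10\eta$ to the trace norm of $\rho-\ket{W_0}\bra{W_0}$, and the others at most $2\eta$. This proves the following.

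\medskip\noindent
\textbf{(B)} \emph{Given a wave packet, a unitary matrix $W_0$ and $\epsilon>0$, there is an $\ell_0$ with the following property. Whenever $L+\bar L\ge\ell_0$, there are piecewise constant $V,\bar V\ge0$ such that}
\begin{equation}
\big\|\rho-\ket{W_0}\bra{W_0}\big\|_1\le\epsilon .
\end{equation}
\emph{The number of layers and their total column density are bounded independently of $L$ and $\bar L$.}
\medskip

Every $\ket{W_0}$ has $\N=1$. If $UW_0U^\dagger$ is the $3\times3$ Fourier matrix, all nine flavor amplitudes have modulus $1/3$, and so $c=8$. Both resources can thus be brought arbitrarily close to their maxima at the same time.

\medskip
\emph{A body of finite size.} The layers in (B) must be moved when the detectors are moved. We finally ask what a fixed body can achieve. Let the matter have any integrable profile within the distances $d$ and $\bar d$ of the source, with vacuum beyond. We place the detectors at
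\begin{equation}
L=d+z,\qquad \bar L=\bar d+rz,\qquad r>0,
\end{equation}
and let $z\to\infty$. Any fixed offset between the baselines can be included in $d$ and $\bar d$. If $X(s)$ is the value of $W$ at $z=0$, then $W=D(z)XD(rz)$ and
\begin{equation}
\bra{ij}\rho\ket{kl}=\frac13\,\E\Big[X_{ij}X_{kl}^*\,e^{-isz[m_i^2-m_k^2+r(m_j^2-m_l^2)]}\Big].
\end{equation}
The phases are now exactly linear in $s$. An element is independent of $z$ if
\begin{equation}\label{res}
m_i^2-m_k^2=r\,(m_l^2-m_j^2),
\end{equation}
and otherwise it tends to zero by the Riemann-Lebesgue lemma. Hence $\rho$ has a limit $\rho_r$, which is obtained from the state at $z=0$ by deleting the elements that violate Eq.~(\ref{res}). Off-diagonal elements can remain only if $r$ belongs to
\begin{equation}\label{seven}
\mathcal R=\Big\{1,\ \frac ab,\ \frac ba,\ \frac a{a+b},\ \frac{a+b}a,\ \frac b{a+b},\ \frac{a+b}b\Big\}.
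\end{equation}
These seven numbers are distinct. For example, $b>2a$ gives $a/(a+b)<a/b<1/2<b/(a+b)<1$, and the case $a>2b$ is symmetric. For $r\notin\mathcal R$ the limit is diagonal in a product basis and is separable.

Let $r\in\mathcal R$ and $r\ne1$. Exactly one pair of distinct states $\ket{ij},\ket{kl}$ satisfies Eq.~(\ref{res}), and it has $i\ne k$ and $j\ne l$. The matrix $\rho_r^\Gamma$ is then diagonal except for the block spanned by $\ket{il}$ and $\ket{kj}$. This block has a nonnegative diagonal and an off-diagonal element of modulus $|\E[X_{ij}X_{kl}^*]|/3\le1/3$. It has at most one negative eigenvalue, which is at least $-1/3$. Thus $\N(\rho_r)\le1/3$.

For $r=1$, Eq.~(\ref{res}) retains the three coherences between $\ket{ij}$ and $\ket{ji}$. The partial transpose moves all of them into the block spanned by $\ket{11},\ket{22},\ket{33}$, and the rest of $\rho_1^\Gamma$ is diagonal and nonnegative. The block equals $G/3$, where
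\begin{equation}\label{G}
G_{ij}=\E[X_{ij}X_{ji}^*].
\end{equation}
At each energy, the matrix with elements $X_{ij}X_{ji}^*$ is a principal submatrix of the unitary matrix $X\otimes X^\dagger$. The eigenvalues of the Hermitian matrix $G$ therefore lie in $[-1,1]$. Moreover ${\rm tr}\,G\ge0$. If $G$ has one negative eigenvalue, its modulus is at most $1$. If it has two, the sum of their moduli is at most the third eigenvalue, which is at most $1$. Again $\N(\rho_1)\le1/3$.

To see that this bound is sharp, take $r\in\mathcal R$ and distinct states $\ket{ij},\ket{kl}$ satisfying Eq.~(\ref{res}). Let $W_0$ be the permutation matrix whose $(i,j)$ and $(k,l)$ elements are $1$. Its $(i,l)$ and $(k,j)$ elements vanish. For $X=W_0$, the block of $\rho_r^\Gamma$ on $\ket{il},\ket{kj}$ thus has the eigenvalues $\pm1/3$. By (B), there are bodies for which the state at $z=0$ is arbitrarily close to $\ket{W_0}\bra{W_0}$, and we may even require $\bar d=rd$. Since $\N(\rho_r)$ depends continuously on that state, we arrive at our last result.

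\medskip\noindent
\textbf{(C)} \emph{For any wave packet, the limit $\rho_r$ exists for every finite body and is separable unless $r\in\mathcal R$. Moreover,}
\begin{equation}\label{main}
\sup_{\rm finite\ bodies}\ \lim_{z\to\infty}\N(\rho)=
\begin{cases}1/3,& r\in\mathcal R,\\ 0,& r\notin\mathcal R.\end{cases}
\end{equation}

A much simpler body gives a large part of this optimum. Take equal baselines and one thin layer next to the source on the neutrino side, with $\int V dx=\pi$. This corresponds to $\pi/(\sqrt2G_F)\simeq4.9\times10^{32}$ electrons per ${\rm cm}^2$. In the limit of a thin layer $X=I-2\Pi$, so $G_{ii}=(1-2u_i)^2$ and $G_{ik}=4u_iu_k$ for $i\ne k$. The expectation value of $G$ in the vector $(\ket i-\ket k)/\sqrt2$ gives
\begin{equation}\label{layer}
\N(\rho_1)\ \ge\ \frac13\Big[4u_iu_k-\frac{(1-2u_i)^2+(1-2u_k)^2}2\Big]\simeq0.22 .
\end{equation}
The number is obtained with $u_i\simeq0.68$ and $u_k\simeq0.30$ for the two states of the solar splitting \cite{nufit}. It does not depend on the wave packet or on the mass ordering. The layer partly exchanges the two mass states of the neutrino. The resulting components $\ket{ik}$ and $\ket{ki}$ then accumulate the same phase at every energy.

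\section{Conclusion}

We have determined the large-distance entanglement of an NC neutrino pair for three flavors and any wave packet. The outcome depends on how the matter is distributed and is not described by a single coherence length. In vacuum the negativity tends to zero but is positive at almost every distance. In uniform matter the pair becomes separable at a finite distance, so the Gaussian tail found in Ref.~\cite{EA} is absent for a source inside the medium. After a finite body, up to one third of the initial negativity can survive forever. This happens only at the seven baseline ratios (\ref{seven}), and the bound is optimal. With layers along the path, the loss of entanglement can be made arbitrarily small while the $l_1$-norm approaches its maximum.

These statements are exact within Eqs.~(\ref{H})--(\ref{rho}), which share the physical idealizations of Ref.~\cite{EA}. Incoherent scattering is neglected and the two energies are equal. If the antineutrino has a value $\bar s\neq s$, Duhamel's formula shows that $\rho$ changes by at most $(a+b)\bar L\,\E|s-\bar s|$ in trace norm. The plateau in (C) thus persists for as long as this quantity is small. Result (B) and the sharpness of (C) are existence statements, with no upper limit imposed on the density of a layer. We have not estimated the smallest column density needed for a given accuracy.

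\appendix

\section{}\label{appA}

We show that every constant unitary matrix is a uniform limit of sequences on $B$, up to an overall phase. Let $\mathcal G$ be the closure of the set of sequences in the group of continuous maps from $B$ to $U(3)$ modulo phases. It is closed under multiplication.

By Eq.~(\ref{echo}), the sequence $AD(d)AD(d)A$ is within $3\eta$ of $D(d)^{-1}$ up to a phase, and $\eta$ is arbitrary. Hence $\mathcal G$ contains $e^{-isMd}$ for both signs of $d$. It also contains $K(\vartheta)$ for all real $\vartheta$, so it is a closed group.

Let $\mathfrak g$ be the set of continuous maps $Z:B\to\mathfrak u(3)$ such that $e^{\tau Z}\in\mathcal G$ for all real $\tau$. The formulas
\begin{equation}
e^{Z+Z'}=\lim_{n\to\infty}\big(e^{Z/n}e^{Z'/n}\big)^n,\qquad
e^{[Z,Z']}=\lim_{n\to\infty}\big(e^{Z/n}e^{Z'/n}e^{-Z/n}e^{-Z'/n}\big)^{n^2}
\end{equation}
hold uniformly on $B$. Thus $\mathfrak g$ is a real Lie algebra, closed under uniform limits. It contains $isM$ and $i\Pi$. Define the real vector space
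\begin{equation}
\mathfrak j=\{Z\in\mathfrak{su}(3):\ q(s)Z\in\mathfrak g\ \text{for every continuous real function }q\}.
\end{equation}

We first show that $\mathfrak j\neq0$. Since $\ket e$ is not an eigenvector of $M$, we can write $(I-\Pi)M\ket e=\mu\ket n$, with $\mu>0$ and $\ket n$ a unit vector orthogonal to $\ket e$. Put $J_1=i(\ket e\bra n+\ket n\bra e)$ and $J_2=\ket e\bra n-\ket n\bra e$. Then
\begin{equation}
[isM,i\Pi]=\mu sJ_2,\qquad [i\Pi,J_2]=J_1,\qquad [J_2,[J_2,J_1]]=-4J_1 .
\end{equation}
Hence $\mathfrak g$ contains $sJ_2$ and $s^{2k+1}J_1$ for all $k\ge0$. Odd polynomials are dense among the continuous functions on $B$, as one sees by applying the Weierstrass theorem to $q(s)/s$ as a function of $s^2$. Therefore $J_1\in\mathfrak j$.

Next, $\mathfrak j$ is invariant under commutation with $i\Pi$. It is also invariant under commutation with $iM$, because $q\,[iM,Z]=[isM,(q/s)Z]$. It is thus invariant under the Lie algebra generated by these two constant matrices.

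That algebra contains $\mathfrak{su}(3)$. Indeed, the three matrices $i(\ket j\bra k+\ket k\bra j)$ with $j<k$ are eigenvectors of $({\rm ad}\,iM)^2$ with the distinct nonzero eigenvalues $-a^2$, $-b^2$ and $-(a+b)^2$. Each occurs in $i\Pi$ with the nonzero coefficient $\sqrt{u_ju_k}$, so each can be isolated by a polynomial in $({\rm ad}\,iM)^2$. One more commutator with $iM$ gives $\ket j\bra k-\ket k\bra j$, and these six matrices generate $\mathfrak{su}(3)$.

Consequently $\mathfrak j$ is a nonzero ideal of the simple algebra $\mathfrak{su}(3)$, and so $\mathfrak j=\mathfrak{su}(3)$. Taking $q=1$, we find $e^Z\in\mathcal G$ for every constant $Z\in\mathfrak{su}(3)$. Every unitary matrix has this form up to a phase, which completes the proof.

\section{}\label{appB}

Here we evaluate the two-flavor version of Eq.~(\ref{uniform}) in the narrow Gaussian approximation of Ref.~\cite{EA}. The state is then mathematically the same as the photon state of Ref.~\cite{ASB}, and Eq.~(\ref{conc}) below is a rewriting of the concurrence found there.

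Let $\delta=\theta^m-\bar\theta^m$, and let $\Delta v$ and $\Delta\bar v$ be the differences of the group velocities in matter. We remove the phases at the mean energy $E_0$ by local unitary transformations. With suitable signs of the eigenvectors,
\begin{equation}
W=e^{i\varphi\sigma_z/2}e^{i\delta\sigma_y}e^{i\bar\varphi\sigma_z/2},\qquad
\varphi=(E-E_0)\Delta v\,L,\qquad \bar\varphi=(E-E_0)\Delta\bar v\,\bar L .
\end{equation}
Put $\varphi_\pm=(\varphi\pm\bar\varphi)/2$. The components of $W$ along $I,i\sigma_y,i\sigma_z,i\sigma_x$ are $\cos\delta\cos\varphi_+$, $\sin\delta\cos\varphi_-$, $\cos\delta\sin\varphi_+$ and $\sin\delta\sin\varphi_-$. Define
\begin{equation}
h=e^{-\sigma_E^2(\Delta vL)^2/2},\qquad \bar h=e^{-\sigma_E^2(\Delta\bar v\bar L)^2/2},\qquad
h_\pm=e^{-\sigma_E^2(\Delta vL\pm\Delta\bar v\bar L)^2/2}.
\end{equation}
Terms odd in $E-E_0$ average to zero, so in this basis $\rho$ is the direct sum of the two real blocks
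\begin{equation}
\frac12\begin{pmatrix}\cos^2\!\delta\,(1\pm h_+)&\sin\delta\cos\delta\,(\bar h\pm h)\\
\sin\delta\cos\delta\,(\bar h\pm h)&\sin^2\!\delta\,(1\pm h_-)\end{pmatrix}.
\end{equation}
The basis is a magic basis. A state that is real in it equals its spin flip and has concurrence $\max(0,2\lambda_{\max}-1)$, where $\lambda_{\max}$ is its largest eigenvalue \cite{wootters}. The block with the upper signs dominates the other entry by entry in modulus, so it contains $\lambda_{\max}$. Hence
\begin{equation}\label{conc}
\mathcal C=\frac12\max\Big\{0,\ h_+\cos^2\!\delta+h_-\sin^2\!\delta-1
+\sqrt{(\cos2\delta+h_+\cos^2\!\delta-h_-\sin^2\!\delta)^2+(h+\bar h)^2\sin^22\delta}\Big\}.
\end{equation}

For $\delta=0$ this reduces to $h_+$. With $L=\bar L$ and $\sigma_E^2=1/(8\sigma_x^2)$, where $\sigma_x$ is the spatial width used in Ref.~\cite{EA}, this is the damping factor obtained there. At high density, however, $\delta\to\pi/2$ and $\Delta v\to-\Delta\bar v$, so that $\mathcal C\to h_-$. The coherence length then saturates at $1/\cos2\theta$ times its vacuum value, where $\theta$ is the vacuum mixing angle, as it does for a single neutrino \cite{PS}.

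When all four damping factors are negligible, $\rho=\frac14(I+\cos2\delta\;\Sigma\otimes\bar\Sigma)$. Here $\Sigma=\cos2\theta^m\sigma_z-\sin2\theta^m\sigma_x$ in the flavor basis, and $\bar\Sigma$ is the same matrix with $\bar\theta^m$. The $l_1$-norm is then
\begin{equation}
c(\rho)=|\cos2\delta|\Big(|\sin2\theta^m\sin2\bar\theta^m|+|\sin2\theta^m\cos2\bar\theta^m|+|\cos2\theta^m\sin2\bar\theta^m|\Big),
\end{equation}
which is the large-baseline value of Ref.~\cite{EA} multiplied by $|\cos2\delta|$.

\end{document}
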